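\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The product of two Petersen graphs is not polytopal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cartesian product of two Petersen graphs is not the graph of a convex polytope of any dimension. This answers a question of Ziegler, which Pfeifle--Pilaud--Santos settled in dimension six and left open in dimensions four and five.
\end{abstract}

\section{Introduction}

Let $G$ be the Petersen graph and let $\Gamma=G\times G$ be its Cartesian square. The vertices of $\Gamma$ are the pairs $(g,h)$ of vertices of $G$, and two pairs are adjacent when they agree in one coordinate and are adjacent in the other. Thus $\Gamma$ has $100$ vertices and $300$ edges, and every vertex has valence $6$. A graph is {\em polytopal} if it is isomorphic to the graph formed by the vertices and edges of a convex polytope. As $\Gamma$ is non-planar and has valence $6$, a polytope with graph $\Gamma$ could only have dimension $4$, $5$ or $6$.

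Ziegler \cite{Z} asked whether $\Gamma$ is polytopal. This is the prototype question behind the study of products by Pfeifle--Pilaud--Santos \cite{PPS}. Our main result answers it:

\begin{theorem}\label{main}
The product of two Petersen graphs is not the graph of any convex polytope.
\end{theorem}

The case of dimension six is due to Pfeifle--Pilaud--Santos \cite{PPS}. A realization would then be simple, and they observe that in a simple polytope every induced cycle of length at most five bounds a $2$-face. To our knowledge, dimensions four and five have remained open since.

Several phenomena stand in the way of a soft argument. A product of non-polytopal graphs can be polytopal \cite{PPS}. A product of two cubic graphs can be the graph of a $4$-polytope: by Joswig--Ziegler \cite{JZ}, this happens for the graph of the $6$-cube. Finally, $\Gamma$ is the graph of a cell decomposition of the closed $4$-manifold $\mathbb{RP}^2\times\mathbb{RP}^2$, since $G$ cuts the projective plane into six pentagons.

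The proof shares its attention to squares and pentagons with the work of Aramayona--Koberda--Parlier \cite{AKP} on flip graphs. They recover an ambient complex from a graph by comparing valence with dimension, asking which pairs of adjacent edges extend to a square or a pentagon, and dealing separately with the pairs that do not. Here the valence exceeds the dimension by at most two, so most pairs of adjacent edges of $\Gamma$ must lie in a $2$-face. The natural candidates for these faces are the squares and pentagons of $\Gamma$, but convexity allows very few of the pentagons to be faces. This leads to our first step:

\begin{theorem}\label{upper}
A polytope with graph $\Gamma$ has dimension four and at most $40$ facets.
\end{theorem}

We then examine the pairs of adjacent edges that lie in no $2$-face. They force many pairs of facets to meet in just a vertex or an edge, and counting these pairs gives the second step:

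\begin{theorem}\label{lower}
A $4$-polytope with graph $\Gamma$ has at least $42$ facets.
\end{theorem}

\begin{remark}
No computer calculation is involved. The intersection argument in Lemma \ref{square} is that of \cite{PPS}, and the angle count in Section \ref{s:upper} is an instance of the usual combinatorial Gauss--Bonnet formula.
\end{remark}

\section{Corners in $\Gamma$}

For the rest of the paper, $P$ is a polytope with graph $\Gamma$. We identify each face with its graph, which is an induced subgraph of $\Gamma$. We use the following standard facts; see \cite{Gr}.
\begin{enumerate}
\item[(P1)] A face that contains two non-adjacent vertices of a $2$-face $F$ contains $F$.
\item[(P2)] The vertices of $P$ in an affine subspace of dimension at most three induce a planar subgraph. The graph of a polytope of dimension at least four is not planar.
\item[(P3)] The vertex figure at $x$ is a polytope of dimension $\dim P-1$. Its $j$-faces correspond to the $(j+1)$-faces of $P$ through $x$. In particular it has six vertices.
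\end{enumerate}
Recall also that $G$ has girth five, that its induced cycles have length five or six, and that two non-adjacent vertices of $G$ have exactly one common neighbor. Deleting a vertex from $G$ leaves a subdivision of $K_{3,3}$.

\subsection{Spanning and non-spanning corners}
An edge of $\Gamma$ is {\em horizontal} if it changes the first coordinate, and {\em vertical} otherwise. The {\em fibers} are the twenty subgraphs $G\times\{h\}$ and $\{g\}\times G$. A {\em square} is the product of two edges of $G$.

A {\em corner} at $x$ is a pair of edges $yx$, $xz$; we denote it by $yxz$. It is {\em pure} if it lies in a fiber, and {\em mixed} otherwise. There are six pure and nine mixed corners at each vertex, and each mixed corner lies in exactly one square. A corner is {\em spanning} if it lies in a $2$-face, which is then unique. So the spanning corners at $x$ are the edges of the vertex figure.

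A $2$-face is {\em pure} if it lies in a fiber. It is {\em irregular} if it is neither pure nor a square. The mixed corners of an irregular face are its {\em turns}. They cut it into {\em sides}, which are alternately horizontal and vertical paths. An irregular face has as many sides as turns. This number is even and at least four, since a horizontal path followed by a vertical path cannot close up.

\begin{lemma}\label{square}
Let $Q$ be a square that is not a $2$-face. Of two opposite corners of $Q$, at most one is spanning. Consequently, the total number of turns is at most the number of non-spanning mixed corners.
\end{lemma}

\begin{proof}
If both corners were spanning, their $2$-faces would coincide by (P1). This face would contain all the vertices of $Q$, and so would be $Q$. For the last statement, send each turn to the opposite corner of its square.
\end{proof}

\subsection{Pure faces}
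Each fiber contains twelve pentagons, and the next lemma shows that most of them are not faces.

\begin{lemma}\label{pure}
A fiber contains at most two pure faces. If it contains two, then both are pentagons, and they are either disjoint or share exactly one edge.
\end{lemma}

\begin{proof}
By (P2), an affine $3$-space contains at most eight vertices of the fiber. Let $A$ and $B$ be two pure faces in the fiber. Since $G$ is cubic, they are disjoint or share exactly one edge. In the first case they are two pentagons covering the fiber. In the second case they span a $3$-space $L$. They are then again pentagons, and $L$ contains no other vertex of the fiber.

A third pure face $C$ has at most two vertices in each of $A$ and $B$, so it has a vertex outside $A\cup B$. This rules out the first case. In the second case $C$ has at least three vertices in $L$, so $C\subset L$, a contradiction.
\end{proof}

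\section{Proof of Theorem \ref{upper}}\label{s:upper}

\subsection{Dimensions five and six}
Suppose $\dim P\ge5$. The graph of a vertex figure has six vertices and minimum valence at least four, so its missing edges form a matching. The matching is not perfect, by (P2), because the graph of the octahedron is planar. Let $N_p$ and $N_m$ be the numbers of non-spanning pure and mixed corners in $\Gamma$. We have shown that
\[ N_p+N_m\le 200 .\]

By Lemma \ref{pure}, at most $200$ of the $600$ pure corners lie in pure faces. Every other spanning pure corner lies in a side. If $\ell$ runs over the lengths of all sides of all irregular faces, then
\begin{equation}\label{e:sides}
400-N_p\le\sum(\ell-1).
\end{equation}
Let $y,z$ be three steps apart along a side of an irregular face $F$. They are not adjacent, so they have a common neighbor $x$ in their fiber. We have $x\notin F$, since otherwise $F$ would be a pure pentagon. By (P1), the corner $yxz$ is not spanning, and the pair $\{y,z\}$ lies in no other $2$-face. A side of length $\ell$ contains at least $\ell-2$ such pairs. Writing $T$ for the number of sides, we get $\sum(\ell-1)\le N_p+T$. Since $T\le N_m$ by Lemma \ref{square},
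\[ 400\le 2N_p+T\le 2N_p+N_m\le 400-N_m .\]
Thus $N_m=T=0$ and $N_p=200$, which contradicts \eqref{e:sides}.

\subsection{Angles}
From now on $\dim P=4$. Write $f$ for the number of facets, $\nu$ for the number of pure faces, and $\nu(K)$ for the number of pure faces in a facet $K$. By Lemma \ref{pure}, $\nu\le40$.

Give each mixed corner the angle $\frac12$ and each pure corner the angle $1$, in units of $\pi$. For a vertex $x$ of a facet $K$, let $\theta(K,x)$ be the sum of the angles at $x$ of the $2$-faces of $K$, and put $\epsilon(K,x)=\theta(K,x)-2$. The {\em type} of $K$ at $x$ is the cyclic word recording which edges of $K$ at $x$ are horizontal (H) and which are vertical (V). The valence of $x$ in $K$ is $3$, $4$ or $5$. Up to exchanging H and V, the types are as follows; the last two rows will be explained in Section \ref{s:lower}.
\begin{equation}\label{e:table}
\begin{array}{c|ccccccc}
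 &\mathrm{HHV}&\mathrm{HVHV}&\mathrm{HHH}&\mathrm{HHHV}&\mathrm{HHVV}&\mathrm{HHVHV}&\mathrm{HHHVV}\\ \hline
\epsilon&0&0&1&1&1&1&2\\
\xi&0&0&0&1&2&2&4\\
\eta&0&0&2&2&2&3&3
\end{array}
\end{equation}

Let $\mu(x)$ and $\rho(x)$ be the numbers of spanning mixed and spanning pure corners at $x$. Put $\delta(x)=8-\mu(x)$ and $\delta=\sum_x\delta(x)$. By Euler's formula for the vertex figure, $x$ lies in $\mu(x)+\rho(x)-4$ facets. Each spanning corner lies in two facets, so
\begin{equation}\label{e:delta}
\sum_{K\ni x}\epsilon(K,x)=\mu(x)+2\rho(x)-2\bigl(\mu(x)+\rho(x)-4\bigr)=\delta(x).
\end{equation}
In particular $\delta(x)\ge0$.

Let $D$ be either the boundary sphere of a facet $K$, or a disk in this sphere made of $2$-faces. Let $\theta_D(x)$ be the angle sum at $x$ inside $D$, and let $t(F)$ be the number of mixed corners of a $2$-face $F$. Euler's formula can be rewritten as
\[
\sum_{x\in D\setminus\partial D}\bigl(2-\theta_D(x)\bigr)+\sum_{x\in\partial D}\bigl(1-\theta_D(x)\bigr)+\sum_{F\subset D}\Bigl(2-\frac{t(F)}2\Bigr)=2\chi(D).
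\]
A pure face contributes $2$ to the last sum, and any other face contributes at most $0$. Hence, with $\nu(D)$ the number of pure faces in $D$,
\begin{equation}\label{e:GB}
2\nu(D)\ \ge\ 2\chi(D)+\sum_{x\in D\setminus\partial D}\epsilon(K,x)+\sum_{x\in\partial D}\bigl(\theta_D(x)-1\bigr).
\end{equation}

\begin{proposition}\label{facets}
Every facet $K$ satisfies $\nu(K)\ge2$, and $f\le\nu-\delta/4$.
\end{proposition}

\begin{proof}
For $D=\partial K$, inequality \eqref{e:GB} gives $2\nu(K)\ge4+\sum_{x\in K}\epsilon(K,x)\ge4$. Summing over all facets and using \eqref{e:delta}, we get $4\nu\ge4f+\delta$.
\end{proof}

Thus $f\le40$, and Theorem \ref{upper} is proved.

\section{Irregular faces}

The aim of this section is to prove the following restriction on irregular faces.

\begin{proposition}\label{twoside}
Let $x$ be the middle vertex of a side of length two. Then some facet contains all three edges at $x$ of the fiber containing this side.
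\end{proposition}

We need three lemmas.

\begin{lemma}\label{three}
Among any three edges at a vertex, some two form a spanning corner. A vertex outside a face has at most two neighbors in that face.
\end{lemma}

\begin{proof}
The graph of a vertex figure is planar, has six vertices, and has minimum valence at least three. If three vertices were pairwise non-adjacent, it would contain $K_{3,3}$. This proves the first statement. The second follows from the first and (P1), because $\Gamma$ has no triangles.
\end{proof}

Call an irregular face a {\em ladder} if it has four sides, two of which have length one and project to the same edge of $G$, while the other two have length at least three.

\begin{lemma}\label{length}
An irregular face is a ladder or has length at least ten.
\end{lemma}

\begin{proof}
Suppose the irregular face $F$ has length at most nine. Exchanging the factors if necessary, it has at most four horizontal edges. They project to a closed walk in $G$. As $G$ has girth five, this walk lies in a tree, has length two or four, and reverses direction at least twice.

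At a reversal, $F$ passes from $(g',h_1)$ to $(g,h_1)$, follows a vertical side to $(g,h_2)$, and continues to $(g',h_2)$. This side does not have length one, since $F$ is induced and is not a square. If it had length two, with middle vertex $(g,h)$, then $(g',h)$ would have three neighbors in $F$. That is impossible for a vertex of $F$, and also for a vertex outside $F$, by Lemma \ref{three}.

So $F$ has two vertical sides of length at least three. It therefore has only two horizontal edges, and is a ladder.
\end{proof}

\begin{lemma}\label{double}
Let $Q$ be a square contained in a facet $K$, and suppose two corners of $Q$ are turns, of faces $F_1$ and $F_2$. Then $F_1$ has length at most nine.
\end{lemma}

\begin{proof}
Note that $Q$ is not a $2$-face, that $F_1\ne F_2$, and that $F_1,F_2\subset K$ by (P1). Put
\[ S=\sum_{F\subset K\text{ irregular}}(|F|-4),\qquad X=\sum_{x\in K}(\deg_Kx-3),\]
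where $|F|$ denotes length. We first claim that
\begin{equation}\label{e:52}
4\nu(K)+3S+2X\le52 .
\end{equation}
By Euler's formula, $K$ has $8+X+\sum_{F\subset K}(|F|-4)\ge 8+X+S+\nu(K)$ vertices. So the number $E$ of edges of $P$ with exactly one end in $K$ satisfies
\[ E=\sum_{x\in K}(6-\deg_Kx)\ge 24+3\nu(K)+3S+2X .\]
Cut $P$ by a hyperplane parallel and close to $K$. The section is a $3$-polytope with $E$ vertices, and hence with at least $E/2+2$ faces. These lie in distinct facets of $P$ other than $K$, so $f\ge E/2+3$. On the other hand, Proposition \ref{facets} gives $2(f-1)+\nu(K)\le2\nu\le80$. Thus $E\le76-\nu(K)$, and \eqref{e:52} follows.

Next we claim that $\nu(K)\ge4$. The square $Q$ cuts $\partial K$ into two disks; let $D$ be one of them. Since $Q$ has no chords and is not a face, $D$ has an interior vertex. The graph of $K$ is $3$-connected, so at least three vertices of $Q$ send an edge into the interior of $D$. At every vertex of $Q$, the two edges of $Q$ form a mixed corner, so $\theta_D$ is half an odd integer. It is therefore at least $\frac32$ at the three vertices just found, and at least $\frac12$ at the fourth. Now \eqref{e:GB} gives $2\nu(D)\ge3$. Each disk thus contains at least two pure faces, as claimed.

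By Lemma \ref{square}, a square in $K$ that is not a face has at least two non-spanning corners. The vertex of such a corner has valence at least four in $K$. Hence $X\ge2$.

Suppose now that $|F_1|\ge10$. If $|F_2|\ge9$, then $S\ge11$, and the left side of \eqref{e:52} is at least $53$. By Lemma \ref{length}, $F_2$ is therefore a ladder of length eight, and $S\ge10$. Choose coordinates so that $F_2$ contains the path
\[ (g',h_0),\ (g,h_0),\ (g,h_1),\ (g,h_2),\ (g,h_3),\ (g',h_3) \]
and $Q=gg'\times h_0h_1$. The vertex $(g',h_2)$ has the three neighbors $(g',h_1)$, $(g,h_2)$ and $(g',h_3)$ in $K$. By Lemma \ref{three} it lies in $K$. So $K$ contains the square $gg'\times h_2h_3$, which is disjoint from $Q$ and is not a face. Thus $X\ge4$, and the left side of \eqref{e:52} is at least $54$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoside}]
Say the side is horizontal and belongs to $F$. Then $F$ contains a path
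\[ (g_1,h_1),\ (g_1,h),\ x=(g,h),\ (g_2,h),\ (g_2,h_2).\]
Lemma \ref{length} gives $|F|\ge10$. Also $h_1\ne h_2$, since otherwise $(g,h_1)$ would have three neighbors in $F$. Let $h_3$ be the third neighbor of $h$.

Suppose no facet contains all three horizontal edges at $x$. Each of the two facets through $F$ then contains a vertical edge at $x$, and no such edge lies in both. So one of them, $K$, omits $(g,h_3)$.

We claim that, for $j=1$ or $j=2$, the square $Q_j=gg_j\times hh_j$ lies in $K$ and its corner at $x$ is spanning. This is clear if $x$ has valence three in $K$. Otherwise $x$ has valence four, and both $Q_1$ and $Q_2$ lie in $K$. They are cycles in the sphere $\partial K$ that meet only at $x$, so their edges do not alternate around $x$. The two edges of $Q_1$ at $x$ are thus consecutive, which proves the claim.

The corner of $Q_j$ at $(g_j,h)$ is a turn of $F$. So $Q_j$ is not a face, and its corner at $x$ is also a turn. This contradicts Lemma \ref{double}.
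\end{proof}

\section{Proof of Theorem \ref{lower}}\label{s:lower}

A corner is {\em invisible} if it lies in no facet. Observe that a spanning corner lies in exactly two facets, and a non-spanning corner in at most one. Let $x$ be a vertex of a fiber $\Phi$.
\begin{itemize}
\item Let $i(\Phi,x)$ be the number of invisible corners of $\Phi$ at $x$.
\item We say $x$ is {\em branched} in $\Phi$ if some facet contains all three edges of $\Phi$ at $x$.
\item We say $x$ is {\em crossed} in $\Phi$ if some facet contains exactly two edges of $\Phi$ at $x$, and has a $2$-face whose corner at $x$ lies in the other fiber through $x$.
\end{itemize}
Define $w(\Phi,x)$ to be $i(\Phi,x)$, plus $2$ if $x$ is branched, plus $1$ if $x$ is crossed. Put
\[ w(\Phi)=\sum_{x\in\Phi}w(\Phi,x),\qquad w(x)=\sum_{\Phi\ni x}w(\Phi,x).\]
Finally, let $\omega(x)$ be the number of pairs of facets whose intersection is $\{x\}$, plus half the number of pairs whose intersection is an edge at $x$. Theorem \ref{lower} rests on two propositions.

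\begin{proposition}\label{vertex}
Every vertex $x$ satisfies $\omega(x)\ge1$ and
\[ \omega(x)\ge3+\tfrac52\,w(x)-8\,\delta(x).\]
\end{proposition}

\begin{proposition}\label{fiber}
If a fiber $\Phi$ contains two pure faces, then $w(\Phi)\ge5$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lower}]
By Euler's formula, $P$ has $200+f$ two-dimensional faces. Sorting pairs of facets by their intersection gives
\begin{equation}\label{e:pairs}
\binom f2\ \ge\ 200+f+\sum_x\omega(x).
\end{equation}
Since $\omega(x)\ge1$, this forces $f\ge26$.

By Lemma \ref{pure}, at most $40-\nu$ fibers contain fewer than two pure faces. So Proposition \ref{fiber} gives $\sum_xw(x)=\sum_\Phi w(\Phi)\ge100-5(40-\nu)$. By Propositions \ref{vertex} and \ref{facets},
\[
\sum_x\omega(x)\ \ge\ 550-\tfrac{25}2(40-\nu)-8\delta\ \ge\ 550-32\Bigl(40-\nu+\frac\delta4\Bigr)\ \ge\ 550-32(40-f).
\]
Substituting in \eqref{e:pairs}, we obtain $f^2-67f+1060\ge0$. This polynomial equals $-6$ at $f=26$ and at $f=41$, so it is negative in between. Hence $f\ge42$.
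\end{proof}

\subsection{Proof of Proposition \ref{vertex}}
Suppose the vertex figure at $x$ has $e$ edges, and so $e-4$ faces; here $9\le e\le12$. Let $k_1,\dots,k_6\in\{3,4,5\}$ be the valences of its vertices, and let $r$ be the number of these that equal $5$. Exactly $e$ pairs of its faces share an edge, and $\frac12\sum k_j(k_j-3)$ pairs share just a vertex. Since $\sum k_j(k_j-3)=4(2e-18)+2r$, we find
\[
\omega(x)=\binom{e-4}2-e-\frac14\sum_j k_j(k_j-3)=\binom{e-4}2-3e+18-\frac r2 .
\]
We use $\sum(k_j-3)=2e-18$ to bound $r$.
\begin{itemize}
\item If $e=9$, then $r=0$ and $\omega(x)=1$.
\item If $e=10$, then either $r=0$ and $\omega(x)=3$, or the vertex figure is a pentagonal pyramid and $\omega(x)=\frac52$.
\item If $e=11$, then $r\le1$, since otherwise deleting two vertices of valence five would disconnect the graph. So $\omega(x)\ge\frac{11}2$.
\item If $e=12$, then $r\le3$ and $\omega(x)\ge\frac{17}2$.
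\end{itemize}
In particular $\omega(x)\ge1$.

Let $I$ be the number of invisible corners at $x$, pure or mixed. A face of the vertex figure with $s$ vertices has at least $2(s-3)$ diagonals, and the numbers $s-3$ sum to $12-e$. Hence $I\le15-e-2(12-e)=e-9$. Set $y=1$ if the vertex figure is a pentagonal pyramid, in which case $I=0$, and set $y=0$ otherwise. The list above gives
\begin{equation}\label{e:omega}
\omega(x)\ge\tfrac12+\tfrac52I+2y .
\end{equation}

We now use the last two rows of \eqref{e:table}. For a facet $K$ through $x$, the entry $\xi$ is the number of non-spanning mixed corners at $x$ contained in $K$. The entry $\eta$ is the amount that $K$ can add to $w(x)$ by making $x$ branched or crossed in either fiber. There are $9-\mu(x)=1+\delta(x)$ non-spanning mixed corners at $x$, and all but $\sum_K\xi$ of them are invisible. Therefore
\[ w(x)\le I-1-\delta(x)+\sum_{K\ni x}(\xi+\eta).\]
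The table shows that $\xi+\eta\le4\epsilon$, except for the type HHVHV, where $\xi+\eta=4\epsilon+1$. This type is a pentagonal face of the vertex figure, so it occurs at most $y$ times. By \eqref{e:delta},
\[ w(x)\le I-1+3\delta(x)+y .\]
Together with \eqref{e:omega}, this gives $\omega(x)\ge3+\frac52w(x)-\frac{15}2\delta(x)-\frac12y$. A pentagonal face has $\epsilon\ge1$, so $y\le\delta(x)$, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{fiber}: disjoint pentagons}
Suppose the two pure faces $A$ and $B$ of $\Phi$ are disjoint. For $x\in\Phi$, let $n_j$ be the number of facets that contain exactly $j$ edges of $\Phi$ at $x$. Let $\rho_\Phi$ be the number of spanning corners of $\Phi$ at $x$, and write $i=i(\Phi,x)$. Counting incidences of facets with these edges, and then with these corners, gives
\[ n_1+2n_2+3n_3=\mu(x)+2\rho_\Phi,\qquad n_2+3n_3=2\rho_\Phi+(3-\rho_\Phi-i).\]
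Hence $n_1=2-\delta(x)+2i+3n_3$. Here $n_3$ is $1$ if $x$ is branched and $0$ otherwise, and $\delta(x)\ge n_3$ by \eqref{e:table} and \eqref{e:delta}. If $\Phi$ has $N$ branched vertices, we conclude that
\[ \sum_{x\in\Phi}n_1\le20+2\sum_{x\in\Phi}i(\Phi,x)+2N .\]

Call the five edges between $A$ and $B$ {\em spokes}. There are at least fifteen pairs consisting of a facet $K$ and a spoke in $K$. If $K$ contains $A$ or $B$, then $K$ makes one end of the spoke branched. This accounts for at most $N$ pairs.

In the remaining pairs, $K$ meets each of $A$ and $B$ in a vertex or an edge, by (P1). As $G$ has no $4$-cycles, $K$ then contains only one spoke. So $K\cap\Phi$ is a path, and each of its two ends contributes to $\sum n_1$. Thus $\sum n_1\ge30-2N$. Comparing the two bounds, we get $w(\Phi)\ge\sum i(\Phi,x)+2N\ge5$.

\subsection{Proof of Proposition \ref{fiber}: adjacent pentagons}
Suppose now that the two pure faces share an edge $uv$. Since $G$ has girth five and diameter two, we may label the vertices of $\Phi$ so that these faces are the cycles
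\[ A=(u,a,m,b,v),\qquad B=(u,c,n,d,v),\]
and the other edges of $\Phi$ are
\[ mn,\quad pa,\quad pd,\quad qb,\quad qc,\quad pq .\]
The labeling has the two symmetries
\[ \iota_1=(a\,c)(b\,d)(m\,n)(p\,q),\qquad \iota_2=(u\,v)(a\,b)(c\,d)(p\,q).\]
Let $L$ be the hyperplane spanned by $A\cup B$. By (P2), it contains neither $p$ nor $q$.

A facet {\em exposes} a corner $yxz$ of $\Phi$ if it contains this corner but not the third edge of $\Phi$ at $x$. A corner that no facet exposes is {\em hidden}. Spanning corners are exposed, so by Lemma \ref{three} at most two corners at any vertex are hidden. A hidden corner at an unbranched vertex is invisible. Hence $w(\Phi)$ is at least the number of hidden corners plus the number of crossed vertices, and we will show that this sum is at least five.

\medskip
\noindent{\em Supporting functions.}
Let $\lambda_A$ be an affine function on $L$ that vanishes on $B$ and is positive at $a,m,b$. Let $\lambda_B$ vanish on $A$ and be positive at $c,n,d$. For $\tau\in[0,1]$ there is a unique affine function $\phi_\tau$ on $L$ with
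\[ \phi_\tau(u)=\tau,\qquad\phi_\tau(v)=1-\tau,\qquad\min_{\{a,m,b\}}\phi_\tau=\min_{\{c,n,d\}}\phi_\tau=0 .\]
As $A$ is a convex pentagon, there are numbers $0<s_1<s_2<1$ such that $\phi_\tau$ vanishes at $a$, $m$, $b$ precisely when $\tau$ lies in $[0,s_1]$, $[s_1,s_2]$, $[s_2,1]$, respectively. For each vertex $z$ of $A$, the function $\tau\mapsto\phi_\tau(z)$ is convex, being a maximum of three affine functions, and it is affine on each of these intervals. The same holds for $B$ and $c,n,d$, with numbers $0<t_1<t_2<1$.

For a proper face $E$ of $P$, choose an affine function $\psi_E$ that is non-negative on $P$ and vanishes in $P$ exactly on $E$. If $E$ does not contain both $u$ and $v$, then after scaling
\[ \psi_E|_L=\phi_\tau+\kappa\lambda_A+\kappa'\lambda_B,\qquad\kappa,\kappa'\ge0 .\]
We call $\tau$ the {\em parameter} of $E$. Then $E$ contains one of $a,m,b$ if and only if $\kappa=0$ and $\tau$ lies in the interval of that vertex; similarly for $c,n,d$ and $\kappa'$. By (P1), a face that contains one of $a,m,b$ but not all of $A$ has a parameter, and likewise for $B$.

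The edge $mn$ has parameter in $(s_1,s_2)\cap(t_1,t_2)$. Hence $s_1<t_2$ and $t_1<s_2$. A facet containing $a$ and $d$ therefore has no parameter, so it contains $A\cup B$ and misses $p$. We conclude that the corner $apd$ is invisible, and so is $bqc$. These are our first two hidden corners. It also follows that $p$ and $q$ are not branched.

\medskip
\noindent{\em The sides through $p$ and $q$.}
By Lemma \ref{three}, one of $apq$, $dpq$ is spanning. Its face $F$ is irregular, and by Proposition \ref{twoside} the side containing it has length at least three. Since $p\notin L$, at most two vertices of $F$ lie in $L$. So the side is a path $x,p,q,y$ or $y,x,p,q$, with $x\in\{a,d\}$ and $y\in A\cup B$. In either case the segments $[x,q]$ and $[p,y]$ are crossing diagonals of $F$. Thus there are positive numbers $\alpha,\beta,\gamma,\zeta$ such that
\begin{equation}\label{e:sigma}
\sigma(\psi):=\zeta\psi(y)-\alpha\psi(x)=\beta\psi(q)-\gamma\psi(p)
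\end{equation}
for every affine function $\psi$. Note that $\sigma(\psi)$ depends only on $\psi|_L$. Put $s(\tau)=\sigma(\phi_\tau)$. The same discussion applies to a spanning corner at $q$.

Suppose first that one of the two sides just found has the form $x,p,q,y$. By (P1), $\{x,y\}$ is neither $\{a,b\}$ nor $\{c,d\}$. After applying a symmetry, this side is $d,p,q,b$, and we are in Case 1 below.

Otherwise, after applying a symmetry, the sides are $y,d,p,q$ and $y',x',q,p$, with $y\in\{v,n\}$ and $x'\in\{b,c\}$. Each gives a relation like \eqref{e:sigma}. Testing these on a function with zero set $L$ shows that their terms in $p$ and $q$ are proportional, with opposite signs. After scaling, we get positive numbers $\alpha',\zeta'$ with
\begin{equation}\label{e:cross}
\zeta\psi(y)-\alpha\psi(d)=\alpha'\psi(x')-\zeta'\psi(y')
\end{equation}
for all affine $\psi$. Hence a face of $P$ that contains $y$ and $y'$ also contains $d$ and $x'$. If $x'=b$, then $y'\in\{v,m\}$, so $\{y,y'\}$ lies in $A$, in $B$, or in the edge $mn$. This is impossible. Thus $x'=c$ and $y'\in\{u,n\}$, and $\{y,y'\}$ does not lie in an edge. This leaves $(y,y')=(v,n)$ or $(n,u)$. These two options are exchanged by $\iota_2$, and the first is Case 2 below.

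In both cases $x=d$ and $y\in A$, so $\sigma(\lambda_B)<0$. If a face $E$ contains $p$ and $a$ and has parameter $\tau$, then $\kappa=0$, and
\begin{equation}\label{e:pa}
s(\tau)\ge\sigma(\psi_E)=\beta\psi_E(q)\ge0 .
\end{equation}
Applying this to the edge $pa$, and to facets exposing $pau$ or $pam$, we obtain:
\begin{enumerate}
\item[(a)] $s$ is positive somewhere in $(0,s_1)$. If $pau$ is exposed, then $s(0)\ge0$. If $pam$ is exposed, then $s(s_1)\ge0$.
\end{enumerate}

\smallskip
\noindent{\em Case 1: $F$ has the side $d,p,q,b$.} Here $s(\tau)=\zeta\phi_\tau(b)-\alpha\phi_\tau(d)$. The symmetry $\iota_1$ preserves this case and changes the sign of $s$, so we also have:
\begin{enumerate}
\item[(b)] $s$ is negative somewhere in $(0,t_1)$. If $qcu$ is exposed, then $s(0)\le0$. If $qcn$ is exposed, then $s(t_1)\le0$.
\end{enumerate}
We may assume $s_1\le t_1$. Then $s$ is affine on $[0,s_1]$, convex on $[0,t_1]$, and concave on $[s_1,s_2]$.

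If $s(0)=0$, then (a) and convexity make $s$ positive on $(0,t_1]$, contrary to (b). So $s(0)\ne0$, and one of $pau$, $qcu$ is a third hidden corner.

We now find a fourth. If $s_1<t_1$, then $amn$ is hidden, since a facet exposing it would have parameter $s_1\in[t_1,t_2]$. If $s_1=t_1$, then $s$ is affine on $[0,s_1]$ and takes both signs there. So $s(s_1)\ne0$, and using $\iota_1$ we may assume $s(s_1)>0$. Then $qcn$ is hidden, by (b).

If $bmn$ or $dnm$ is hidden, we are done. Otherwise $s_2\le t_2$ and $t_2\le s_2$. Let $K$ be a facet exposing $bmn$. Then $\psi_K|_L=\phi_{s_2}$, which vanishes at $b,m,n,d$ and at no other vertex of $A\cup B$. In particular $s(s_2)=0$. By (P1), $F\subset K$, so $K\cap\Phi$ is the hexagon $(d,p,q,b,m,n)$.

Suppose $s_1<t_1$. If $pam$ and $qcn$ were both exposed, we would have $s(s_1)\ge0$, $s(t_1)\le0$ and $s(s_2)=0$. By concavity, $s$ would vanish on $[s_1,s_2]$. By (a), it would then be non-negative on $[0,t_1]$, contrary to (b). So one of these two corners is a fifth hidden corner.

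Suppose $s_1=t_1$. We are done if $pam$ is hidden, so let $K'$ be a facet exposing it. Its parameter is $s_1$, so it contains neither $b$ nor $d$. If $n\in K'$, then $\psi_{K'}|_L=\phi_{s_1}$, and $s(s_1)>0$ gives $q\notin K'$ by \eqref{e:sigma}. Thus $K'$ omits $q$ or $n$. The facets $K$ and $K'$ are distinct and share the non-adjacent vertices $p$ and $m$, so $K\cap K'$ is a $2$-face. It contains no edge of $\Phi$ at $p$ if $q\notin K'$, and no edge of $\Phi$ at $m$ if $n\notin K'$. Since $K$ contains exactly two edges of $\Phi$ at each of $p$ and $m$, one of these vertices is crossed. Together with the four hidden corners, this gives $w(\Phi)\ge5$.

\smallskip
\noindent{\em Case 2: the sides are $v,d,p,q$ and $n,c,q,p$.} A facet containing $pdn$ contains the face of the second side, by (P1). It then contains $c$ and $d$, and hence $B$. So $pdn$ is a third hidden corner.

By \eqref{e:cross}, $s(\tau)=\alpha'\phi_\tau(c)-\zeta'\phi_\tau(n)$. This is negative on $[0,t_1)$ and zero at $t_1$. Now (a) shows that $pau$ is hidden and that $t_1<s_1$. A facet exposing $cnm$ would have parameter $t_1\in[s_1,s_2]$, so $cnm$ is hidden too. We have found five hidden corners, and Proposition \ref{fiber} is proved. \qed

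\section{Proof of Theorem \ref{main}}

Suppose $P$ is a polytope with graph $\Gamma$. By Theorem \ref{upper}, it is $4$-dimensional and has at most $40$ facets. By Theorem \ref{lower}, it has at least $42$. This contradiction proves Theorem \ref{main}. \qed

\begin{remark}
Lemma \ref{pure} and Proposition \ref{fiber} use the flatness and convexity of faces, and not only the way in which faces intersect. The proof therefore does not decide whether $\Gamma$ is the graph of a non-polytopal cell decomposition of the $3$-sphere.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKP} J. Aramayona, T. Koberda and H. Parlier, {\em Injective maps between flip graphs}, arXiv:1409.7046.

\bibitem{Gr} B. Gr\"unbaum, {\em Convex Polytopes}, second edition, Graduate Texts in Mathematics 221, Springer, 2003.

\bibitem{JZ} M. Joswig and G. M. Ziegler, {\em Neighborly cubical polytopes}, Discrete Comput. Geom. 24 (2000), 325--344.

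\bibitem{PPS} J. Pfeifle, V. Pilaud and F. Santos, {\em Polytopality and Cartesian products of graphs}, Israel J. Math. 192 (2012), 121--141; arXiv:1009.1499.

\bibitem{Z} G. M. Ziegler, {\em Convex polytopes: examples and conjectures}, in DocCourse Combinatorics and Geometry 2009, Centre de Recerca Matem\`atica, Barcelona, 2010.

\end{thebibliography}

\end{document}
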